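\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Cusp}{\mathfrak{C}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\umg}{\mathfrak{F}_{\mathrm{umg}}}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Img}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
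\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein series by induction on the rank]{Meromorphic continuation of Eisenstein series by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Lapid proved, without spectral theory, the meromorphic continuation and the functional equations of
Eisenstein series with arbitrary automorphic inducing data, over any global field.

We give a shorter proof of their theorem. By induction on the rank, all summands in the constant terms of an Eisenstein
series are already known, with at most one exception. What remains is essentially the argument for $\SL_2$.
Cuspidal components are not used, and number fields and function fields are treated together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An Eisenstein series converges only when its parameter lies deep in a Weyl chamber, whereas most applications
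need other values of the parameter. Its meromorphic continuation is due to Selberg in rank one (see \cite{Se})
and to Langlands in general \cite{La}. See \cite{MW} for a full account and \cite{Ha,Mo} for function fields.
Langlands begins with cuspidal inducing data and reaches square-integrable data through his description
of the discrete spectrum by residues. Over number fields, a theorem of Franke \cite{Fr} then covers all automorphic forms.

Bernstein and Lapid \cite{BL} found a direct proof for arbitrary inducing data over any global field.
As far as we know, it is the simplest in the literature. It rests on two theorems.
One says that an automorphic form is determined by its leading cuspidal components.
The other is a version with parameters of Harish-Chandra's finiteness theorem, proved by decomposing
weighted $L^2$-spaces on a Siegel domain along all parabolic subgroups.

Our purpose is to prove the main theorem of \cite{BL}, in the same generality, without either of these.

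A constant term of an Eisenstein series is a sum over Bruhat cells. In \cite{BL}, the summands that involve a nontrivial
intertwining operator are treated as unknown, apart from their exponents (cf.\ \cite[\S2.4]{Lap}).
We observe that almost all of them are known if one argues by induction on the rank.
The induction is possible precisely because the theorem allows arbitrary inducing data, and so applies to the constant terms of the
inducing form. If the inducing parabolic subgroup $P$ is not maximal, every summand is assembled from Eisenstein series and
intertwining operators of proper Levi subgroups. If $P$ is maximal there is exactly one exception, the intertwining
operator from $P$ to its opposite. This summand lies in a finite-dimensional space and decays in the cusp, just as for $\SL_2$.

We therefore have only two unknowns: this summand, and the bounded function obtained from the Eisenstein series by
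subtracting its constant terms. They satisfy a Fredholm equation, by the Arzel\`a--Ascoli theorem.
We need no cuspidal projections or exponents, no Harish-Chandra decomposition, no weighted $L^2$-spaces and no difference operators.
The intertwining operator does not have to be extracted from the Eisenstein series afterwards, and the same equations
locate the poles. Function fields require no separate proof, the only change being that the Banach space is finite-dimensional.

In \S\ref{sec:prelim} we state the theorem and the four standard facts that we take for granted: reduction theory,
approximation by constant terms, admissibility, and convergence. All four are also used in \cite{BL}.
In \S\ref{sec:pmc} we prove the continuation principle that we need, and in \S\ref{sec:example} we illustrate the method.
The analysis is in \S\ref{sec:unique} and \S\ref{sec:system}.
The constant terms are computed in \S\ref{sec:geom}, and the induction is carried out in \S\ref{sec:end}.

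The individual tools are not new. The use of Fredholm equations goes back to Selberg \cite{Se}, and Lemma \ref{lem:pmc}
is a variant of Bernstein's principle \cite[\S3]{BL}. For cuspidal data on a maximal parabolic subgroup,
a compact truncated convolution operator is the basis of Jacquet's proof, presented in \cite[Ch.~IV]{MW}.
Our truncation is a crude substitute for Arthur's \cite{A1}.
Lemma \ref{lem:unique} adapts the argument for $\SL_2$ in \cite[\S5]{BL}.
Reducing intertwining operators to corank one, and passing from constant terms to the series itself, are ideas that
Langlands used for cuspidal data. What we add is that, for general data, they combine into an induction that proves the whole theorem.

We do not recover the two auxiliary theorems of \cite{BL}, which have their own interest.
Like \cite{BL}, we treat only $\K$-finite forms and do not discuss the order of the meromorphic functions obtained.

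\section{Preliminaries and statement of main result}\label{sec:prelim}

\subsection{General notation}
Let $F$ be a global field, $\A$ its ring of adeles, and $G$ a connected reductive $F$-group.
Fix a minimal parabolic subgroup $P_0=M_0U_0$ and a maximal compact subgroup $\K$ of $G(\A)$ in good position \cite[I.1.4]{MW}.
All parabolic subgroups are defined over $F$ and contain $M_0$; the standard ones contain $P_0$.
We write $P=M_PU_P$ with $M_P\supset M_0$, and $\PP(M)$ for the set of $P$ with $M_P=M$.
Let $W$ and $W^M$ be the Weyl groups of $G$ and $M$. We represent their elements in $G(F)$ and put ${}^wP=wPw^{-1}$.

Let $H_M:M(\A)\to\aaa_M=\operatorname{Hom}(X^*(M),\R)$ be the usual homomorphism.
For $P\in\PP(M)$ put $H_P(umk)=H_M(m)$, and let $H_0=H_{P_0}$.
The \emph{corank} of $M$ is $\dim\aaa_M-\dim\aaa_G$.
Let $X_M$ be the group of quasi-characters $m\mapsto m^\lambda=e^{\pair{\lambda}{H_M(m)}}$, where $\lambda\in\aaa_{M,\C}^*$.
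For number fields $X_M=\aaa_{M,\C}^*$. For function fields $X_M$ is a complex algebraic torus,
and a polynomial on it means an element of its coordinate ring. If $M_1\subset M$, then $X_M\subset X_{M_1}$.

Let $\Sigma_M\subset\aaa_M^*$ be the set of roots of the split center of $M$ in $G$. Let $\Sigma_P$ be the set of those
that occur in $U_P$, and $\rho_P$ their half-sum with multiplicities. Let $\Delta_0\subset\Sigma_{P_0}$ be the set of simple roots.
The coroot $\alpha^\vee\in\aaa_M$ is a positive multiple of the vector dual to $\alpha$ under a $W$-invariant inner product. Hence:
\begin{equation}\label{eq:coroot}
\parbox{0.85\textwidth}{if $M_1\subset M$ and $\alpha\in\Sigma_{M_1}$ does not occur in $M$, then the projection of $\alpha^\vee$
to $\aaa_M$ is a positive multiple of the coroot of $\alpha|_{\aaa_M}\in\Sigma_M$.}
\end{equation}

Fix a height $\norm{\cdot}\ge1$ on $G(\A)$ \cite[I.2.2]{MW}. A function has \emph{moderate growth} if it is $O(\norm{g}^r)$ for some $r$.
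We write $\delta$ for right translation and for the resulting actions of measures and differential operators.
A smooth function has \emph{uniform moderate growth} if it is right invariant under a compact open subgroup of $G(\A_f)$ and
it and all its derivatives are $O(\norm{g}^r)$ with a single $r$. (For function fields $\A_f=\A$ and there are no derivatives.)
For number fields, such functions on $\XX=G(F)\bs G(\A)$ form an inductive limit $\umg(\XX)$ of Fr\'echet spaces.

Let $A_G$ be the central subgroup of $G(\A)$ defined in \cite[I.2.1]{MW}.
The map $H_G$ identifies it with a subgroup of finite index in $H_G(G(\A))$.
Choose coset representatives for this subgroup, including $0$, and let $G'\subset G(\A)$ be their inverse image under $H_G$.
Then $G(\A)=A_GG'$, and for number fields $G'$ is just $G(\A)^1=\ker H_G$. Put $\YY=G(F)\bs G'$.

\subsection{Eisenstein series and intertwining operators}
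Let $\AF_P$ be the space of automorphic forms on $\XX_P=U_P(\A)M_P(F)\bs G(\A)$.
For $\varphi\in\AF_P$ and $\lambda\in X_{M_P}$ put $\varphi_\lambda=\varphi\, e^{\pair{\lambda}{H_P(\cdot)}}$.
For $V\subset\AF_P$ put $V_\lambda=\{\varphi_\lambda:\varphi\in V\}$.
We use three operations on a function $f$ on $\XX_P$:
\begin{align*}
C_Qf(g)&=\int_{U_Q(F)\bs U_Q(\A)}f(ug)\,du &&(Q\subset P),\\
E_P^Qf(g)&=\sum_{\gamma\in P(F)\bs Q(F)}f(\gamma g) &&(Q\supset P),\\
J_{P'|P}f(g)&=\int_{(U_P\cap U_{P'})(\A)\bs U_{P'}(\A)}f(ug)\,du &&(P'\in\PP(M_P)).
\end{align*}
The rational points of each unipotent group are given covolume $1$. We write $E_P=E_P^G$.
Indexing intertwining operators by pairs of parabolic subgroups, as in \cite{A2}, saves some Weyl group combinatorics.

For $w\in W$ put $(wf)(g)=f(w^{-1}g)$. This maps $\AF_P$ onto $\AF_{{}^wP}$, satisfies
$w(\varphi_\lambda)=e^{\pair{\lambda}{H_P(w^{-1})}}(w\varphi)_{w\lambda}$, and carries the three operations to those
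of the conjugate subgroups. So in any argument we may assume that one chosen parabolic subgroup is standard.

For standard $P$ and $Q$, let $W(P,Q)$ be the set of $w\in W/W^{M_P}$ with $wM_Pw^{-1}=M_Q$.
The Eisenstein series and the intertwining operators in their customary form are given by
\begin{equation}\label{eq:classical}
E(\varphi,\lambda)=E_P\varphi_\lambda,\qquad [M(w,\lambda)\varphi]_{w\lambda}=J_{Q|{}^wP}\,w(\varphi_\lambda).
\end{equation}

\subsection{The main result}
We shall prove the following, which is \cite[Theorem 2.3]{BL}.

\begin{theorem}\label{thm:main}
Let $P=MU$, $Q$, $Q'$ be standard, and let $\varphi\in\AF_P$, $w\in W(P,Q)$ and $w'\in W(Q,Q')$.
\begin{enumerate}
\item If $F$ is a number field, $E(\varphi,\lambda)$ continues to a meromorphic function on $X_M$ with values in $\umg(\XX)$.
Its value at any point of holomorphy is an automorphic form.
\item If $F$ is a function field, there is a nonzero polynomial $p$ on $X_M$ such that $p(\lambda)E(\varphi,\lambda)(g)$
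is a polynomial in $\lambda$ for every $g$, and an automorphic form in $g$ for every $\lambda$.
\item The function $M(w,\lambda)\varphi$ has values in a finite-dimensional subspace of $\AF_Q$ and continues meromorphically to $X_M$.
It is rational if $F$ is a function field.
\item $E(M(w,\lambda)\varphi,w\lambda)=E(\varphi,\lambda)$.
\item $M(w'w,\lambda)=M(w',w\lambda)M(w,\lambda)$.
\item The singularities of $M(w,\lambda)\varphi$ and of $E(\varphi,\lambda)$ lie on root hyperplanes.
\end{enumerate}
\end{theorem}

Here a root hyperplane is the image in $X_M$ of a hyperplane $\pair{\lambda}{\alpha^\vee}=c$ with $\alpha\in\Sigma_M$.

\subsection{Standard facts}
Besides the structure theory of $G$ and elementary properties of heights, we use the following.

\begin{enumerate}[label=(\Alph*),leftmargin=*,itemsep=4pt]
\item \emph{Reduction theory} \cite[I.2.1--2]{MW}.
The volume of $\YY$ is finite. There is a closed set $\Sg\subset G'$ with $G(F)\Sg=G'$ on which
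$\pair{\alpha}{H_0}$ is bounded below for each $\alpha\in\Delta_0$, and such that
\[
\log\norm{g}\ll1+\norm{H_0(g)},\qquad\log\norm{g}\ll1+\log\norm{\gamma g}\qquad(g\in\Sg,\ \gamma\in G(F)).
\]
For $\alpha\in\Delta_0$, let $\Sg_\alpha$ be the part of $\Sg$ where $\pair{\alpha}{H_0}=\max_{\beta\in\Delta_0}\pair{\beta}{H_0}$.
Since $H_G$ is bounded on $G'$, there is $\epsilon>0$ with
\begin{equation}\label{eq:sector}
\pair{\alpha}{H_0(g)}\ge\epsilon\log\norm{g}-O(1)\qquad(g\in\Sg_\alpha).
\end{equation}

\item \emph{Approximation by constant terms} (\cite[I.2.7, I.2.10]{MW} together with \eqref{eq:sector}).
Let $P_\alpha$ be the standard maximal parabolic subgroup whose unipotent radical contains $\alpha$, and put $C_\alpha=C_{P_\alpha}$.
Fix a compact open subgroup $K$ of $G(\A_f)$, and let $\psi$ range over the smooth functions on $\YY/K$.
For number fields, given $r$ and $r'$ there are finitely many left-invariant differential operators $Z_i$ such that
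\[
\sup_{g\in\Sg_\alpha}\norm{g}^{r'}\abs{\psi(g)-C_\alpha\psi(g)}\le\sum_i\sup_{g\in G'}\norm{g}^{-r}\abs{\delta(Z_i)\psi(g)}.
\]
For function fields, $\psi=C_\alpha\psi$ on $\Sg_\alpha$ outside a compact set independent of $\psi$.

\item \emph{Admissibility} (\cite[Theorem 1]{HC}, \cite[\S\S4--5]{BJ}, \cite[I.2.17]{MW}).
Let $e$ range over the idempotent measures on $\K$ attached to finite sets of $\K$-types.
A smooth $\K$-finite function $\psi$ of moderate growth on $\XX$ is an automorphic form if and only if, for every $e$,
the functions $\delta(e)\delta(x)\psi$, $x\in G(\A)$, span a finite-dimensional space.\footnote{For number fields, ``only if'' is
Harish-Chandra's theorem. For ``if'', take $e$ fixing $\psi$: the span contains $\delta(z)\psi$ for all $z$ in the center of the
enveloping algebra. For function fields this is one of the equivalent definitions of an automorphic form.}
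That space then consists of automorphic forms.
A $\K$-finite function $\varphi$ on $\XX_P$ belongs to $\AF_P$ if and only if $m\mapsto\varphi(mk)$ is an automorphic form on $M_P$
for all $k\in\K$. Also, $C_Q$ maps $\AF_P$ to $\AF_Q$.

\item \emph{Convergence} \cite[II.1.5--6]{MW}.\footnote{For non-cuspidal $\varphi$, majorize $\abs{\varphi}$ by a finite sum of
series $E_{P_0}^Pe^{\pair{\nu}{H_0}}$, taking $P$ standard. This reduces the assertion to the constant function on $\XX_{P_0}$.}
Let $\varphi\in\AF_P$. The series $E_P^Q\varphi_\lambda$ converges if $\pair{\Re\lambda}{\alpha^\vee}\gg0$ for all $\alpha\in\Sigma_P$
that occur in $M_Q$, and then $E_P^Q\abs{\varphi_\lambda}$ has moderate growth.
The integral $J_{P'|P}\varphi_\lambda$ converges if $\pair{\Re\lambda}{\alpha^\vee}\gg0$ for all $\alpha\in\Sigma_P\setminus\Sigma_{P'}$.
The convergence is absolute and locally uniform in $(\lambda,g)$.
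\end{enumerate}

It follows from (C) that the left translates of $\varphi\in\AF_P$ by the center of $M_P(\A)$ span a finite-dimensional space.

\subsection{Consequences of admissibility}
The next lemma is well known. Its last part follows an argument of Harish-Chandra \cite[\S8]{HC2}.

\begin{lemma}\label{lem:finite}
Let $P,P'\in\PP(M)$ and $\varphi\in\AF_P$.
\begin{enumerate}
\item For each $e$ there is a finite-dimensional space $V^e\subset\AF_P$ such that $\delta(e)\delta(x)\varphi_\lambda\in V^e_\lambda$
for all $x\in G(\A)$ and $\lambda\in X_M$.
\item There is a finite-dimensional space $V\subset\AF_{P'}$ such that $J_{P'|P}\varphi_\lambda\in V_\lambda$ throughout the region of convergence.
\item Let $F$ be a number field and $\Omega\subset X_M$ a bounded open set. There is a finite sum $h_\lambda=\sum_jb_j(\lambda)h_j$,
with $b_j$ holomorphic on $\Omega$ and $h_j\in C_c^\infty(G(\A)^1)$, such that $\delta(h_\lambda)\varphi_\lambda=\varphi_\lambda$ for $\lambda\in\Omega$.
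\end{enumerate}
\end{lemma}

\begin{proof}
Take $P$ standard. Let $\pi$ be the closed span, for locally uniform convergence on $M(\A)$, of the functions $m\mapsto\varphi(mx)$, $x\in G(\A)$.
It is topologically generated, under right translation, by finitely many automorphic forms on $M$.
By (C), its isotypic components under $\K\cap M(\A)$ are finite-dimensional and consist of automorphic forms.
Let $I_{P'}$ be the space of continuous functions $\xi$ on $\XX_{P'}$ such that $m\mapsto m^{\rho_P-\rho_{P'}}\xi(mx)$ lies in $\pi$ for all $x$.
By Frobenius reciprocity and (C), $\delta(e)I_{P'}$ is a finite-dimensional subspace of $\AF_{P'}$.

The space $(I_P)_\lambda$ is stable under right translation, so (1) holds with $V^e=\delta(e)I_P$.
Now choose $e$ fixing $\varphi$. Then $e$ fixes $J_{P'|P}\varphi_\lambda$, and a change of variable gives
\[
J_{P'|P}\varphi_\lambda(mx)=m^{\rho_{P'}-\rho_P}\int\varphi_\lambda(mux)\,du.
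\]
So (2) holds with $V=\delta(e)I_{P'}$.

For $h\in C_c^\infty(G(\A)^1)$, the operator $\delta(e*h)$ induces an endomorphism $T_\lambda$ of $V^e\simeq V^e_\lambda$, holomorphic in $\lambda$.
As $h$ runs through an approximate identity, $T_\lambda\to1$ uniformly on $\Omega$.
Fix $h$ such that $T_\lambda$ is invertible on $\Omega$. The Cayley--Hamilton theorem gives $1=\sum_{j\ge1}b_j(\lambda)T_\lambda^j$
with $b_j$ holomorphic. Take $h_j=(e*h)^{*j}$.
\end{proof}

For function fields we fix an open normal subgroup $K$ of $\K$ that fixes $\varphi$, and work with right $K$-invariant functions only.
Our three operations preserve this condition. In this case $\delta(h_\lambda)$ means the identity operator.

\subsection{Families}\label{sec:families}
For number fields, a \emph{domain} is an open ball about $0$ in $X_M$, and \emph{regular} means holomorphic.
For function fields, the only domain is $X_M$, \emph{regular} means polynomial, and \emph{meromorphic} means rational.
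A \emph{regular family} on a domain $\Omega$ is a function $\psi(\lambda)(g)$ that is Borel in $g$, regular in $\lambda\in\Omega$,
and of moderate growth in $g$ locally uniformly in $\lambda$.
Constant terms and the operators $\delta(h_\lambda)$ preserve regular families.
(For function fields the integrals involved are finite sums.)

A \emph{root polynomial} for $\Sigma\subset\Sigma_M$ is a nonzero constant times a finite product of factors attached to roots $\alpha\in\Sigma$.
For number fields the factors are $\pair{\lambda}{\alpha^\vee}-c$.
For function fields they are $m^\lambda-c$, where $H_M(m)$ is a nonzero multiple of $\alpha^\vee$.
Its zero set is a finite union of root hyperplanes.
A family $\psi(\lambda)$, given in a region of convergence, \emph{continues with poles along $\Sigma$} if for every large domain $\Omega$
there is a root polynomial $p$ for $\Sigma$ such that $p\psi$ extends to a regular family on $\Omega$.

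By Lemma \ref{lem:finite}(2) we can write
\begin{equation}\label{eq:coeff}
J_{P'|P}\varphi_\lambda=\sum_ic_i(\lambda)(\xi_i)_\lambda
\end{equation}
with linearly independent $\xi_i\in\AF_{P'}$. Each $c_i(\lambda)$ is a fixed linear combination of values of $(J_{P'|P}\varphi_\lambda)_{-\lambda}$.
So continuing $J_{P'|P}\varphi_\lambda$ amounts to continuing the $c_i$.
A further operator is applied to \eqref{eq:coeff} term by term. This gives a meaning to compositions of continued operators.

Finally, let $\varphi_i$ be a basis of the span of the $A_G$-translates of $\varphi$.
If $T$ is any of our operators, or a composition of them, then
\begin{equation}\label{eq:center}
T\varphi_\lambda(ag)=a^\lambda\sum_iq_i(a)\,T(\varphi_i)_\lambda(g)\qquad(a\in A_G,\ g\in G'),
\end{equation}
with exponential polynomials $q_i$ that do not depend on $T$ or $\lambda$.
Hence, to prove a continuation statement or an identity for all $\varphi$, it is enough to prove it on $G'$.

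\section{A continuation principle}\label{sec:pmc}

Let $\Omega$ be a domain and $\mathfrak{E}$ a Banach space, finite-dimensional if $F$ is a function field.
Consider the following equations on $x\in\mathfrak{E}$:
\begin{equation}\label{eq:abstract}
x-S_\lambda x=b(\lambda),\qquad\ell_i(\lambda)(x)=t_i(\lambda)\quad(i\in I).
\end{equation}
Here the compact operator $S_\lambda$, the vector $b(\lambda)$, the continuous linear forms $\ell_i(\lambda)$ and the scalars $t_i(\lambda)$
are regular in $\lambda\in\Omega$. The set $I$ is arbitrary.

\begin{lemma}\label{lem:pmc}
Suppose that \eqref{eq:abstract} has a solution $x(\lambda)$ for each $\lambda$ in a nonempty open set $\Omega_0\subset\Omega$.
Suppose also that at some $\lambda_1\in\Omega$ the homogeneous system has only the zero solution.
Then $x(\lambda)$ agrees, on a dense open subset of $\Omega_0$, with a meromorphic function on $\Omega$ that is holomorphic at $\lambda_1$.
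\end{lemma}

\begin{proof}
The kernel and the cokernel of $1-S_{\lambda_1}$ have the same finite dimension $n$.
Choose $y_1,\dots,y_n$ spanning a complement of the image. By hypothesis we can choose $i_1,\dots,i_n$ such that the forms $\ell_{i_j}(\lambda_1)$
have no common nonzero null vector in the kernel. Put
\[
A_\lambda x=x-S_\lambda x+\sum_j\ell_{i_j}(\lambda)(x)\,y_j.
\]
Then $A_\lambda-1$ is compact and $A_{\lambda_1}$ is injective, hence invertible.
On $\Omega_0$ we have $A_\lambda x(\lambda)=b(\lambda)+\sum_jt_{i_j}(\lambda)y_j$.
So it suffices to know that $A_\lambda^{-1}$ is meromorphic.

For function fields this is Cramer's rule. For number fields it is the analytic Fredholm theorem, whose proof we recall.
Near any given point, choose an operator $\Phi$ of finite rank such that $T_\lambda=A_\lambda+\Phi$ is invertible.
Put $Z_\lambda=\Phi T_\lambda^{-1}$, so that $A_\lambda=(1-Z_\lambda)T_\lambda$, and let $d(\lambda)$ be the determinant of $1-Z_\lambda$ on $\Img\Phi$.
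Then $A_\lambda$ is invertible exactly when $d(\lambda)\ne0$, and in that case
\[
A_\lambda^{-1}=T_\lambda^{-1}\bigl(1+((1-Z_\lambda)|_{\Img\Phi})^{-1}Z_\lambda\bigr).
\]
Thus $d(\lambda)A_\lambda^{-1}$ extends holomorphically. The set of points near which $A_\lambda$ is nowhere invertible is open and closed
and does not contain $\lambda_1$. So it is empty.
\end{proof}

\section{An example: \texorpdfstring{$\SL_3$}{SL3}}\label{sec:example}

This section is only an illustration. Let $G=\SL_3$, with simple reflections $s_1,s_2$, and let $P_i$ be the standard maximal
parabolic subgroup whose Levi subgroup contains $s_i$.
For $\varphi\in\AF_{P_1}$ put $\varphi'=C_{P_0}\varphi$, and let $w=s_1s_2$. Lemma \ref{lem:geom} below gives
\begin{align*}
C_{P_1}E(\varphi,\lambda)&=\varphi_\lambda+E_{P_0}^{P_1}[M(s_2,\lambda)\varphi']_{s_2\lambda},\\
C_{P_2}E(\varphi,\lambda)&=E_{P_0}^{P_2}\varphi'_\lambda+[M(w,\lambda)\varphi]_{w\lambda}.
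\end{align*}
The first of the four summands is entire. The second and third are continued by the theorem for $\GL_2$. Only the fourth is unknown.

Suppose that two functions of uniform moderate growth have constant terms of this shape, with possibly different fourth summands.
Their difference $\psi$ has constant terms $0$ and $\xi_{w\lambda}$, for some $\xi$ in a finite-dimensional space.
When $\Re\lambda$ is large, $\xi_{w\lambda}$ is bounded on $\Sg$, so $\psi$ is bounded. Then $\xi_{w\lambda}$ is bounded everywhere,
which forces $\xi=0$. Hence $\psi$ is cuspidal. So the three known summands, together with orthogonality to cuspidal functions,
determine both $E(\varphi,\lambda)$ and $M(w,\lambda)\varphi$.

For series induced from $P_0$ the situation is simpler still. Each of the two constant terms has three summands, and all of them come from $\GL_2$.

\section{Uniqueness}\label{sec:unique}

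In this section and the next we assume that $\Delta_0\ne\emptyset$, and we restrict all functions to $G'$.

\subsection{Truncation}
Choose a Borel set $D\subset\Sg$ of representatives for $\YY$ (for $\YY/K$ if $F$ is a function field).
Partition it into Borel sets $D_\alpha\subset\Sg_\alpha$, $\alpha\in\Delta_0$.
For a tuple $c=(c_\alpha)_{\alpha\in\Delta_0}$ of functions on $G'$, let $Rc$ be the function on $\YY$ that equals $c_\alpha$ on $D_\alpha$.
By (A), $R$ preserves regular families. For a function $\psi$ on $\YY$ put
\[
C\psi=(C_\alpha\psi)_{\alpha\in\Delta_0},\qquad\Lambda\psi=\psi-RC\psi.
\]
If $\psi$ has uniform moderate growth, then (B) shows that $\Lambda\psi$ is rapidly decreasing, that is, $O(\norm{g}^{-r})$ on $D$ for every $r$.

For number fields, let $\BB$ be the Banach space of bounded Borel functions on $\YY$, with the supremum norm.
(We do not identify functions that agree almost everywhere.)
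For function fields, (B) shows that all $\Lambda\psi$ are supported in one finite subset of $\YY/K$,
and we let $\BB$ be the space of functions supported there.

\begin{lemma}\label{lem:compact}
The operators $\Lambda\delta(h_\lambda)$ on $\BB$ are compact and regular in $\lambda$.
If $\psi(\lambda)$ is a regular family on $\YY$, then $\Lambda\delta(h_\lambda)\psi(\lambda)$ is a regular function with values in $\BB$.
\end{lemma}

\begin{proof}
This is clear for function fields. For number fields it is enough to treat a fixed $h\in C_c^\infty(G(\A)^1)$.
Let $u_n$ be a bounded sequence in $\BB$. Each derivative of $\delta(h)u_n$ is bounded uniformly in $n$.
By (B), $\Lambda\delta(h)u_n=O(\norm{g}^{-1})$ on $D$, uniformly in $n$.
By the Arzel\`a--Ascoli theorem we may assume that $\delta(h)u_n$ converges locally uniformly on $G'$. Then so do its constant terms.
Therefore $\Lambda\delta(h)u_n$ converges uniformly on each relatively compact part of $D$, and hence in $\BB$.

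In the second assertion, the function is locally bounded in $\BB$ by (B), and its value at each point of $\YY$ is holomorphic.
By Cauchy's formula it is holomorphic in $\BB$.
\end{proof}

\subsection{Cuspidal functions}
Let $\Cusp$ be the space of functions $\eta$ of uniform moderate growth on $\YY$ with $C\eta=0$.
Such a function has zero constant term along every proper parabolic subgroup, and it is rapidly decreasing because $\eta=\Lambda\eta$.
So $(\psi,\eta)=\int_\YY\psi\overline\eta$ is defined for $\psi$ of moderate growth, and is regular in $\lambda$ when $\psi$ is a regular family.

Let $P\ne G$ and $\varphi\in\AF_P$. In the region of convergence, $\psi=E_P\varphi_\lambda$ satisfies
\begin{equation}\label{eq:two}
\delta(h_\lambda)\psi=\psi,\qquad(\psi,\eta)=0\quad(\eta\in\Cusp).
\end{equation}
The first equation holds because $E_P$ commutes with right translation. For the second, $(\psi,\eta)$ unfolds to the integral of
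$\varphi_\lambda\overline{C_P\eta}=0$; the unfolding is justified by (D).
If $pE_P\varphi_\lambda$ extends to a regular family, then by the identity principle the extension satisfies \eqref{eq:two} as well.
Note that a function of moderate growth that satisfies the first equation has uniform moderate growth.

\subsection{A single decaying constant term}

\begin{lemma}\label{lem:unique}
Let $\alpha\in\Delta_0$, write $P_\alpha=MU$, and let $V\subset\AF_{P_\alpha}$ be finite-dimensional.
The following holds for all $\lambda\in X_M$ with $\pair{\Re\lambda}{\alpha^\vee}$ sufficiently negative.
If $\xi\in V$, and $\psi$ is a function of uniform moderate growth on $\YY$ with
\[
C_\alpha\psi=\xi_\lambda,\qquad C_\beta\psi=0\quad(\beta\ne\alpha),
\]
then $\xi$ vanishes on $G'$. In particular $\psi\in\Cusp$.
\end{lemma}

\begin{proof}
Write $\Re\lambda\in-t\varpi+\aaa_G^*$, where $\varpi$ is the fundamental weight attached to $\alpha$.
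On $G'$ we have $\abs{\xi_\lambda(g)}\ll\norm{g}^re^{-t\pair{\varpi}{H_0(g)}}$, with $r$ depending only on $V$.
The weight $\varpi$ is a nonnegative combination of simple roots in which $\alpha$ has positive coefficient.
By (A) and \eqref{eq:sector}, $\xi_\lambda$ is therefore bounded on $\Sg_\alpha$ once $t$ is large.
Thus $\psi=\Lambda\psi+RC\psi$ is bounded. Hence its constant term $\xi_\lambda$ is bounded on all of $G'$.

Fix $a\in G(\A)^1$ in the center of $M(\A)$ with $\pair{\varpi}{H_0(a)}>0$.
Enlarging $V$ at the outset, we may assume that it is stable under left translation by $a$.
For large $t$, all eigenvalues of this translation on $V_\lambda$ have absolute value less than $1$.
But on the subspace of bounded functions in $V_\lambda|_{G'}$ it is an isometry for the supremum norm. So this subspace is zero.
\end{proof}

\section{The system of linear equations}\label{sec:system}

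We now show that an Eisenstein series continues as far as its constant terms do, and that we can also solve for a finite-dimensional unknown in them.

Let $P\ne G$ and $\varphi\in\AF_P$. Let $\Omega$ be a domain whose intersection $\Omega_0$ with the region of convergence of $E_P\varphi_\lambda$
is nonempty. Suppose that
\begin{equation}\label{eq:data}
C(p(\lambda)E_P\varphi_\lambda)=c(\lambda)+\iota_\lambda v(\lambda)\qquad(\lambda\in\Omega_0).
\end{equation}
Here $p$ is a regular function on $\Omega$, and $c(\lambda)$ is a tuple of regular families on $\Omega$.
The function $v(\lambda)$ is continuous on $\Omega_0$, with values in a finite-dimensional space $V$.
For each $v\in V$, $\iota_\lambda v$ is a tuple of regular families on $\Omega$, and it depends linearly on $v$.

\begin{proposition}\label{prop:system}
In this situation the following hold.
\begin{enumerate}
\item Suppose that for some $\lambda_1\in\Omega$ the equation $C\psi=\iota_{\lambda_1}v$, with $\psi$ of uniform moderate growth on $\YY$,
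implies $v=0$. Then $v(\lambda)$ continues meromorphically to $\Omega$.
\item If $V=0$, then $p(\lambda)E_P\varphi_\lambda$ extends to a regular family on $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
To $x=(u,v)\in\BB\oplus V$ and $\lambda\in\Omega$ attach the function
\[
\psi=u+R(c(\lambda)+\iota_\lambda v)
\]
on $\YY$. It has moderate growth. Impose on $x$ the equations
\begin{subequations}
\begin{gather}
u=\Lambda\delta(h_\lambda)\psi,\label{eq:fred}\\
\delta(h_\lambda)\psi=\psi,\qquad C\psi=c(\lambda)+\iota_\lambda v,\qquad(\psi,\eta)=0\quad(\eta\in\Cusp).\label{eq:side}
\end{gather}
\end{subequations}
This system has the form \eqref{eq:abstract}. Indeed, \eqref{eq:fred} reads $x-S_\lambda x=b(\lambda)$ with
\[
S_\lambda(u,v)=\bigl(\Lambda\delta(h_\lambda)(u+R\iota_\lambda v),\,v\bigr),\qquad b(\lambda)=\bigl(\Lambda\delta(h_\lambda)Rc(\lambda),\,0\bigr).
\]
By Lemma \ref{lem:compact} these are regular, and $S_\lambda$ is compact because $\dim V<\infty$.
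We read the first two equations in \eqref{eq:side} pointwise, so that \eqref{eq:side} is a set of scalar equations with regular coefficients.

For $\lambda\in\Omega_0$, the pair $x(\lambda)=(\Lambda(p(\lambda)E_P\varphi_\lambda),v(\lambda))$ gives $\psi=p(\lambda)E_P\varphi_\lambda$.
It is a solution, by \eqref{eq:two} and \eqref{eq:data}.

Let $(u,v)$ solve the homogeneous system at $\lambda_1$, that is, the system with $c=0$.
The first equation in \eqref{eq:side} shows that $\psi$ has uniform moderate growth.
The second then gives $v=0$ and $\psi\in\Cusp$. The third gives $(\psi,\psi)=0$, so $u=\psi=0$.
Lemma \ref{lem:pmc} now yields a meromorphic function on $\Omega$, holomorphic at $\lambda_1$, that agrees with $x(\lambda)$ on a dense open subset
of $\Omega_0$. This proves (1).

If $V=0$, then every $\lambda_1\in\Omega$ qualifies, so this meromorphic function is regular on $\Omega$.
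The corresponding $\psi$ is a regular family. By continuity in $\lambda$ it equals $p(\lambda)E_P\varphi_\lambda$ on all of $\Omega_0$.
\end{proof}

\section{Constant terms}\label{sec:geom}

Let $P=MU$ and $Q=LN$ be parabolic subgroups. Then $P\cap Q=(M\cap L)(M\cap N)(U\cap L)(U\cap N)$, and the groups
\[
P_Q=(P\cap Q)U,\qquad Q_P=(P\cap Q)N
\]
belong to $\PP(M\cap L)$. Their unipotent radicals are $(M\cap N)U$ and $(L\cap U)N$. Put
\[
B_{Q,P}=E_{Q_P}^Q\,J_{Q_P|P_Q}\,C_{P_Q}.
\]
The roots in $\Sigma_{P_Q}\setminus\Sigma_{Q_P}$ occur in $U$, and so do the roots in $\Sigma_{Q_P}$ that occur in $L$.
By \eqref{eq:coroot}, (D) and Lemma \ref{lem:finite}(2), each factor of $B_{Q,P}\varphi_\lambda$ is therefore in its region of convergence when
$\lambda\in X_M$ and $\pair{\Re\lambda}{\alpha^\vee}\gg0$ for all $\alpha\in\Sigma_P$.
The following is the usual formula for the constant term (cf.\ \cite[II.1.7]{MW}, \cite[Lemma 6.10]{BL}).

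\begin{lemma}\label{lem:geom}
For $\varphi\in\AF_P$ and $\lambda$ as above,
\begin{equation}\label{eq:geom}
C_QE_P\varphi_\lambda(g)=\sum_{w\in W^M\bs W/W^L}B_{{}^wQ,P}\,\varphi_\lambda(wg).
\end{equation}
\end{lemma}

\begin{proof}
Split $E_P\varphi_\lambda(g)$ according to the double cosets $P(F)wQ(F)=P(F)\,{}^wQ(F)\,w$.
On replacing $(Q,g)$ by $({}^wQ,wg)$, it suffices to treat $w=1$.
Since $(P\cap Q)\bs Q_P=(P\cap N)\bs N$, the constant term of this part is
\[
\sum_{\gamma\in Q_P(F)\bs Q(F)}\int_{(P\cap N)(F)\bs N(\A)}\varphi_\lambda(n\gamma g)\,dn.
\]
We have $P\cap N=(M\cap N)(U\cap N)$, and $\varphi_\lambda$ is left $U(\A)$-invariant.
So integration over $(P\cap N)(F)\bs(P\cap N)(\A)$ turns $\varphi_\lambda$ into $C_{P_Q}\varphi_\lambda$.
The remaining integral is over the adelic points of $(P\cap N)\bs N=(U_{P_Q}\cap U_{Q_P})\bs U_{Q_P}$, so it is $J_{Q_P|P_Q}$.
\end{proof}

We choose the representatives $w$ in \eqref{eq:geom} independently of $P\in\PP(M)$, with $w=1$ for the trivial double coset.

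We also need two standard identities, valid in the regions of convergence. The first is
\begin{equation}\label{eq:commute}
C_{P'_Q}J_{P'|P}=J_{P'_Q|P_Q}C_{P_Q}\qquad(P'=MU'\in\PP(M)).
\end{equation}
Indeed, both operators $J$ integrate over $(U\cap U')\bs U'$, and both constant terms average over $(M\cap N)(F)\bs(M\cap N)(\A)$.
These operations commute, since $M\cap N$ normalizes $U$ and $U'$ and preserves the measure. The second is
\begin{equation}\label{eq:reduced}
J_{P''|P}=J_{P''|P'}J_{P'|P}\quad\text{if}\quad
\Sigma_P\setminus\Sigma_{P''}=(\Sigma_P\setminus\Sigma_{P'})\sqcup(\Sigma_{P'}\setminus\Sigma_{P''}),
\end{equation}
where $P''=MU''$. This is Fubini's theorem, since the condition gives $U\cap U''\subset U'$ and $(U\cap U'')\bs(U'\cap U'')=(U\cap U')\bs U'$.

\section{Conclusion of proof}\label{sec:end}

We prove the following by induction on the semisimple $F$-rank of $G$, and deduce Theorem \ref{thm:main} in \S\ref{sec:final}.

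\begin{proposition}\label{prop:main}
Let $P,P',P''\in\PP(M)$ and $\varphi\in\AF_P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J_{P'|P}\varphi_\lambda$ continues with poles along $\Sigma_P\setminus\Sigma_{P'}$.
\item $E_P\varphi_\lambda$ continues with poles along $\Sigma_M$.
\item $J_{P''|P'}J_{P'|P}\varphi_\lambda=J_{P''|P}\varphi_\lambda$.
\item $E_{P'}J_{P'|P}\varphi_\lambda=E_P\varphi_\lambda$.
\end{enumerate}
\end{proposition}

There is nothing to prove if $M=G$, and this covers rank $0$. So assume that $M\ne G$.

\subsection{The induction hypothesis}\label{sec:hyp}
Let $Q=LN$ be a proper parabolic subgroup containing $P$, $P'$ and $P''$. We may take $Q$ standard.
Since $\varphi$ is $\K$-finite, we have $\varphi(nlk)=\sum_i\kappa_i(k)\phi_i(l)$ for finitely many continuous functions $\kappa_i$ on $\K$
and automorphic forms $\phi_i$ for the parabolic subgroup $P\cap L$ of $L$.
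The operators $E_P^Q$ and $J_{P'|P}$ act on the $(\phi_i)_\lambda$ as the corresponding operators for $L$.
By induction, the proposition therefore holds for such $P,P',P''$, with $E^Q$ in place of $E$.
The poles of $E_P^Q\varphi_\lambda$ are along the roots that occur in $L$.

\subsection{Intertwining operators in corank at least two}\label{sec:two}
Suppose that $M$ has corank at least $2$. We prove (a) and (c).

The elements of $\PP(M)$ correspond to the chambers in $\aaa_M$.
Two adjacent ones $P',P''$ lie in a common parabolic subgroup whose Levi subgroup has corank one less than $M$, and which is therefore proper.
By \S\ref{sec:hyp}, (a) holds for $J_{P''|P'}$, and $J_{P''|P'}J_{P'|P''}=1$.
For an arbitrary pair, \eqref{eq:reduced} factors the operator along a shortest chain of adjacent chambers.
This gives (a), and \eqref{eq:reduced} persists for the continued operators.

Let $P',P''$ be adjacent and $P$ arbitrary. The condition in \eqref{eq:reduced} holds either for $(P,P',P'')$ or for $(P,P'',P')$.
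In the first case we have (c). In the second, $J_{P'|P}=J_{P'|P''}J_{P''|P}$, and applying $J_{P''|P'}$ gives (c) again.
Thus each operator is the product along any chain of adjacent chambers that joins its two indices. This proves (c) in general.

\subsection{The known summands}
Now let $M\ne G$ be arbitrary, and let $Q=LN$ be a maximal parabolic subgroup with $L\ne M$.
Then $M_1=M\cap L$ has corank at least $2$.

\begin{lemma}\label{lem:known}
For such $Q$, the family $B_{Q,P}\varphi_\lambda$, $\lambda\in X_M$, continues with poles along $\Sigma_M$.
If \textup{(a)} holds for $J_{P'|P}$, then $B_{Q,P'}J_{P'|P}\varphi_\lambda=B_{Q,P}\varphi_\lambda$.
\end{lemma}

\begin{proof}
By \S\ref{sec:two}, the intertwining operators among $P_Q$, $P'_Q$, $Q_P$, $Q_{P'}$ continue to $X_{M_1}$ and satisfy (c).
These four groups have the same intersection with $M$, namely $M\cap Q$. So the poles are along roots that do not occur in $M$.
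By \S\ref{sec:hyp}, $E_{Q_P}^Q$ and $E_{Q_{P'}}^Q$ continue to $X_{M_1}$ and satisfy (d).
Their poles are along the roots in $\Sigma_{M_1}$ that occur in $L$. These do not occur in $M$ either, because $M\cap L=M_1$.

By \eqref{eq:coroot}, all the root polynomials involved restrict to root polynomials on $X_M$, and in particular do not vanish identically there.
We may therefore restrict the operators, and the identities between them, to $X_M$. This proves the first assertion.
For the second, \eqref{eq:commute} persists by continuation, and so
\begin{align*}
B_{Q,P'}J_{P'|P}&=E_{Q_{P'}}^Q\,J_{Q_{P'}|P'_Q}\,J_{P'_Q|P_Q}\,C_{P_Q}\\
&=E_{Q_{P'}}^Q\,J_{Q_{P'}|Q_P}\,J_{Q_P|P_Q}\,C_{P_Q}=E_{Q_P}^Q\,J_{Q_P|P_Q}\,C_{P_Q}=B_{Q,P}.\qedhere
\end{align*}
\end{proof}

If $M$ has corank at least $2$, the lemma covers every summand of \eqref{eq:geom} for every maximal $Q$.
If $M$ has corank $1$, then $\PP(M)=\{P,\bar P\}$. The summands not covered are those with ${}^wQ=P$ or ${}^wQ=\bar P$, and for these
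\begin{equation}\label{eq:rest}
B_{P,P}=1,\qquad B_{\bar P,P}=J_{\bar P|P}.
\end{equation}

\subsection{Intertwining operators in corank one}\label{sec:one}
Suppose that $M$ has corank $1$. We prove (a) for $J_{\bar P|P}$, taking $\bar P=P_\alpha$ standard.

Apply \eqref{eq:geom} to all standard maximal $Q$. The equality ${}^wQ=\bar P$ holds only for $Q=\bar P$ and $w=1$.
By Lemma \ref{lem:known} and \eqref{eq:rest}, all other summands continue with poles along $\Sigma_M$.
Given a large domain $\Omega$, choose a root polynomial $p$ that clears their poles.
Let $V$ consist of the restrictions to $G'$ of the space in Lemma \ref{lem:finite}(2).
Let $\iota_\lambda v$ have $v_\lambda$ as its $\alpha$-component and $0$ as its other components.
Then \eqref{eq:data} holds with
\[
v(\lambda)=p(\lambda)\,(J_{\bar P|P}\varphi_\lambda)_{-\lambda}\big|_{G'}.
\]
Lemma \ref{lem:unique} supplies the point $\lambda_1$ required in Proposition \ref{prop:system}(1).
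So $J_{\bar P|P}\varphi_\lambda(g)$ continues meromorphically to $X_M$ for $g\in G'$, and by \eqref{eq:center} for all $g$.

Thus the coefficients $c_i$ in \eqref{eq:coeff} are meromorphic on $X_M$.
They are invariant under translation by $\aaa_{G,\C}^*$, because $H_G$ vanishes on unipotent groups.
For number fields they are therefore meromorphic functions of the single variable $\pair{\lambda}{\alpha^\vee}$.
For function fields they are rational functions of $m^\lambda$, where $H_M(m)$ generates the rank one lattice $H_M(M(\A)\cap G(\A)^1)$.
In both cases a root polynomial clears their poles on any domain. This completes the proof of (a).

\subsection{Eisenstein series}
For any $M\ne G$, we now know that every summand of \eqref{eq:geom}, for every maximal $Q$, continues with poles along $\Sigma_M$.
So on any large domain \eqref{eq:data} holds with $V=0$ and a root polynomial $p$.
Proposition \ref{prop:system}(2) and \eqref{eq:center} give (b). Formula \eqref{eq:geom}, for maximal $Q$, persists by continuation.

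\subsection{Functional equations}
Put
\[
\Psi(\lambda)=E_{P'}J_{P'|P}\varphi_\lambda-E_P\varphi_\lambda.
\]
Away from the poles, this is a linear combination of continued Eisenstein series.
By \eqref{eq:two}, it has uniform moderate growth on $\YY$ and is orthogonal to $\Cusp$.
So it vanishes on $G'$ as soon as $C\Psi(\lambda)=0$. For standard maximal $Q=LN$, \eqref{eq:geom} gives
\[
C_Q\Psi(\lambda)(g)=\sum_{w\in W^M\bs W/W^L}\bigl(B_{{}^wQ,P'}J_{P'|P}-B_{{}^wQ,P}\bigr)\varphi_\lambda(wg).
\]
If $M$ has corank at least $2$, every summand vanishes by Lemma \ref{lem:known}. With \eqref{eq:center}, this proves (d).

Suppose that $M$ has corank $1$ and $P'=\bar P$. This time take $P=P_\alpha$ standard.
By Lemma \ref{lem:known} and \eqref{eq:rest}, the only summand that can be nonzero is the one with $Q=P$ and $w=1$, namely
\[
J_{P|\bar P}J_{\bar P|P}\varphi_\lambda-\varphi_\lambda.
\]
It lies in $V_\lambda$ for a fixed finite-dimensional space $V\subset\AF_P$.
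By Lemma \ref{lem:unique}, it vanishes on $G'$ for $\lambda$ in a nonempty open set, and then so does $\Psi(\lambda)$.
By the identity principle and \eqref{eq:center}, both vanish identically.
This gives (c) and (d) in corank $1$, and completes the proof of Proposition \ref{prop:main}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}
In view of \eqref{eq:classical}, part (3) follows from (a) and Lemma \ref{lem:finite}(2).
Parts (4) and (5) follow from (d) and (c):
\begin{gather*}
E_Q\,J_{Q|{}^wP}\,w=E_{{}^wP}\,w=E_P,\\
J_{Q'|{}^{w'}Q}\,w'\,J_{Q|{}^wP}\,w=J_{Q'|{}^{w'}Q}\,J_{{}^{w'}Q|{}^{w'w}P}\,w'w=J_{Q'|{}^{w'w}P}\,w'w.
\end{gather*}

By (b), on any large domain there is a root polynomial $p$ such that $\psi(\lambda)=p(\lambda)E(\varphi,\lambda)$ is a regular family.
For function fields, this is the assertion in (2) that $\psi(\lambda)(g)$ is a polynomial.
For number fields, \eqref{eq:two} and \eqref{eq:center} show that $\psi(\lambda)$ is smooth. They also show that, locally uniformly in $\lambda$,
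all its derivatives are $O(\norm{g}^r)$ with a single $r$.
By Cauchy's formula, $\psi$ is holomorphic with values in $\umg(\XX)$.
This gives the continuation in (1) and, together with (a), part (6).

It remains to see that the values are automorphic forms. They are $\K$-finite, since an idempotent that fixes $\varphi$ fixes them.
Let $e$ be arbitrary, and put $d=\dim V^e$. By Lemma \ref{lem:finite}(1), for any $x_i,g_j\in G(\A)$ we have
\[
\det\bigl(\delta(e)\delta(x_i)E(\varphi,\lambda)(g_j)\bigr)_{0\le i,j\le d}=0
\]
when $\Re\lambda$ is deep in the positive chamber.
By the identity principle, this remains true wherever $E(\varphi,\lambda)$ is holomorphic, and it holds for $\psi(\lambda)$ everywhere.
So for each of these functions, its images under the operators $\delta(e)\delta(x)$ span a space of dimension at most $d$.
By (C), it is an automorphic form. \qed

\end{document}
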